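\documentclass[12pt,a4paper]{amsart}
\allowdisplaybreaks[1]
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The distribution of the derivative of the zeta-star map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hirose, Murahara, and Onozuka showed that the map formed by the multiple zeta-star values of infinite length is differentiable away from the dyadic rationals.
We prove that the distribution of its derivative has a density, which lies in $L^q$ for every finite $q$ and in a Sobolev space of positive order.
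The case $q=2$ was conjectured by Li.
We also obtain a local estimate with the optimal exponent, and the local $L^q$-integrability of the reciprocal of the density.
\end{abstract}

\maketitle

\section{Main result}
For positive integers $k_1,k_2,\dots$ with $k_1\ge2$, write
\[
 \zeta^\star(k_1,k_2,\dots)=\lim_{r\to\infty}\sum_{n_1\ge\cdots\ge n_r\ge1}\frac1{n_1^{k_1}\cdots n_r^{k_r}}.
\]
Hirose, Murahara, and Onozuka \cite{HMO} assembled these limits into one function $Z^\star:[0,1]\to[1,\infty]$, given by $Z^\star(0)=1$ and
\[
 Z^\star\Bigl(\sum_{j\ge1}2^{-(k_1+\cdots+k_j)}\Bigr)=\zeta^\star(k_1+1,k_2,k_3,\dots)\qquad(k_j\ge1).
\]
They proved that $Z^\star$ is an increasing homeomorphism \cite[Theorem 1.4]{HMO} (see also \cite{Li1}). They also proved that it has a finite right derivative
\[
 D(z)=\partial_+Z^\star(z)\qquad(0\le z<1),
\]
which is a two-sided derivative at $z\in(0,1)$ exactly when $z$ is not a dyadic rational \cite[Theorem 1.7]{HMO}.
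We refine this differentiability theorem by describing how the values of $D$ are distributed.
Let $|E|$ denote the Lebesgue measure of $E$, put $\widehat f(\xi)=\int e^{-2\pi i\xi y}f(y)\,dy$, and put
\[
 \alpha=\log_2\frac32=0.584\ldots.
\]

\begin{defn}
Let $J\subset[0,1)$ be an interval. An \emph{occupation density} on $J$ is a function $f_J\in L^1(\R)$ such that
\[
 |\{z\in J\mid D(z)\in E\}|=\int_Ef_J(y)\,dy
\]
for all Borel sets $E\subset\R$. We abbreviate $f_{[0,1)}$ to $f$.
\end{defn}

\begin{thm}\label{main1}
The occupation density exists on every interval $J\subset[0,1)$, and the following hold.
\begin{enumerate}
\item $f\in L^q(\R)$ for every $1\le q<\infty$.
\item There is $\gamma>0$ such that
\[
 \int_\R(1+|\xi|)^{2\gamma}|\widehat f(\xi)|^2\,d\xi<\infty.
\]
\item For $1\le q<\infty$ and $\eps>0$, there is a constant $C_{q,\eps}$ independent of $J$ such that
\[
 \|f_J\|_q\le C_{q,\eps}|J|^{1-\alpha(1-1/q)-\eps}.
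\]
The exponent $1-\alpha(1-1/q)$ cannot be increased.
\end{enumerate}
\end{thm}

\begin{rem}
Li \cite{Li2} proved that $D$ is nowhere differentiable, and determined its pointwise H\"older exponents and the dimension of its graph. He conjectured that $f$ exists and belongs to $L^2(\R)$ \cite[Conjecture 1.5]{Li2}, stating this for the rescaled function $2D(2z)$. Thus Theorem \ref{main1} (1) with $q=2$ proves his conjecture.
Li and Zhao \cite{LZ} showed that the level set $D^{-1}(y)$ has Hausdorff dimension $1-\alpha$ for every $y>1/2$.
\end{rem}

Next, combining Theorem \ref{main1} with the results of \cite{LZ}, we bound $f$ from below. Note that $D(z)>1/2$ for $z>0$.

\begin{thm}\label{main2}
The function $1/f$ belongs to $L^q(K)$ for every compact set $K\subset(1/2,\infty)$ and every $1\le q<\infty$.
In particular, a Borel set $E\subset(1/2,\infty)$ is null if and only if $D^{-1}(E)$ is null.
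\end{thm}

The local estimate also limits the smoothness that $Z^\star$ can have on any set of positive measure.

\begin{cor}\label{main3}
Let $\alpha<\beta\le1$. For every $z\in[0,1)$, the set of $x$ with $|D(x)-D(z)|\le|x-z|^\beta$ has Lebesgue density zero at $z$.
Consequently, $D$ has a finite approximate derivative at no point, and $Z^\star$ agrees with a function of class $C^{1,\beta}$ only on a null set.
\end{cor}

\begin{rem}
On a short dyadic interval, the distribution of $D$ is close to a dilate of the Bernoulli convolution with parameter $2/3$. Li and Zhao quote an $L^2$ estimate for that measure from a preprint of Banthia. We know of no analogue of Theorem \ref{main1} (2) for it.
The proof of Theorem \ref{main1} does not use that estimate or the results of \cite{LZ}. Instead, we show that the dilation factor varies along the level sets of $D$ (Lemma \ref{lem:tree}), which makes overlapping pieces of the distribution almost orthogonal.

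Splitting a Bernoulli convolution into a factor of full dimension and a factor with Fourier decay is an idea of Shmerkin \cite{Shm1}. The passage to $L^q$ follows \cite{SS,Shm2}. The use of transversality to obtain orthogonality is in the spirit of Tsujii \cite{Tsu}.
\end{rem}

\begin{rem}
We expect $f$ to be continuous and positive on $(1/2,\infty)$. We have not proved this, and in particular we do not know whether Theorems \ref{main1} (1) and \ref{main2} hold for $q=\infty$.
\end{rem}

Theorem \ref{main1} and Corollary \ref{main3} are proved in Section \ref{sec:upper}, and Theorem \ref{main2} in Section \ref{sec:lower}.

\section{Linear approximation of the derivative}
This section compares $D$ with a power series in $\lambda=2/3$.
A \emph{word} is a finite string of zeros and ones, and $|w|$ is the length of the word $w$. The letter $\omega$ denotes an infinite string, and $\PP$ is the fair coin-tossing measure. A function of infinite strings is evaluated at a word by appending zeros. Put
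\[
 B_\theta(\omega)=\sum_{j\ge1}\omega_j\theta^{j-1},\qquad B=B_\lambda,
\]
so that $0\le B\le3$. Constants implied by $O$ and $\ll$ are absolute unless indicated by subscripts. They never depend on words.

For $m\ge3$, define $c_m(w)$ by
\begin{equation}\label{eq:rec}
 c_m(\emptyset)=\frac2{m^2},\qquad c_m(w0)=\frac2mc_m(w),\qquad c_m(w1)=\frac2m\sum_{l\ge m}c_l(w).
\end{equation}
Let $z=\sum_j\omega_j2^{-j}$, where $\omega$ has infinitely many zeros. By \cite[Theorem 4.8]{HMO}, we have, with $0^0=1$,
\[
 D(z)=\frac12+\sum_{j\ge1}\omega_j2^j\sum_{m_1\ge\cdots\ge m_j\ge3}\frac{\omega_1^{m_1-m_2}\cdots\omega_{j-1}^{m_{j-1}-m_j}}{m_1^2m_2\cdots m_j}.
\]
Sorting the inner sum by $m_j$, we see that $D(z)$ equals
\[
 D(\omega):=\frac12+\sum_{j\ge1}\omega_j\sum_{m\ge3}c_m(\omega_1\cdots\omega_{j-1}).
\]
We also use the weighted tails
\[
 M_k(w)=\sum_{m\ge k}\binom mkc_m(w)\qquad(k=4,5).
\]
The recursion \eqref{eq:rec} and the tail $M_4$ come from \cite{Li2}. We call a word \emph{regular} if it contains at least five zeros.

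\begin{lem}\label{lem:shape}
For every word $w$, the following hold.
\begin{enumerate}
\item $M_k(wb)\le\frac2kM_k(w)$ for $b\in\{0,1\}$ and $k\in\{4,5\}$.
\item If $w$ is regular, then $M_4(w)\ll c_3(w)$ and $M_5(w)\ll c_4(w)$.
\item $c_3(w)\gg\lambda^{|w|}$, and $\tau(w):=c_4(w)/c_3(w)$ satisfies $(3/4)^{|w|}\ll\tau(w)\le1$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) is clear for $b=0$. For $b=1$ it follows from $\sum_{m=k}^l\frac1m\binom mk=\frac1k\binom lk$.

Put $(m)_k=m(m+1)\cdots(m+k-1)$. We claim that $(m)_kc_m(w)$ is nonincreasing in $m$ if $w$ has $k-2$ zeros. This holds for the empty word. Assuming it for $w$, we have
\begin{align*}
 (m)_{k+1}c_m(w0)&=\frac{2(m+k)}m\cdot(m)_kc_m(w),\\
 (m)_kc_m(w1)&=\frac{2(m+k-1)}m\cdot(m)_{k-1}\sum_{l\ge m}c_l(w).
\end{align*}
Since $\sum_{l\ge m}1/(l)_k=1/((k-1)(m)_{k-1})$, the number $(k-1)(m)_{k-1}\sum_{l\ge m}c_l(w)$ is the mean of $(l)_kc_l(w)$ over $l\ge m$ with weights $1/(l)_k$. Hence it is nonincreasing in $m$, and the claim follows by induction.

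The claim gives $\tau(w)\le1$. For regular $w$ it gives $c_m(w)\ll m^{-7}c_k(w)$ for $m\ge k$ and $k\in\{3,4\}$, which proves (2). Finally, \eqref{eq:rec} shows that $c_3(wb)\ge\lambda c_3(w)$ and $\tau(wb)^{-1}+4\le\frac43(\tau(w)^{-1}+4)$. This proves (3).
\end{proof}

For a regular word $v$, define
\begin{align*}
 Y_v(\omega)&=\frac1{c_3(v)}\sum_{j\ge1}\omega_j\sum_{m\ge3}c_m(v\omega_1\cdots\omega_{j-1}),\\
 t_v(\omega)&=1+\frac1{c_3(v)}\sum_{j\ge1}\frac{\omega_j}{\lambda^{j-1}}\sum_{m\ge4}c_m(v\omega_1\cdots\omega_{j-1}).
\end{align*}
For a word $u$ of length $n$, the recursion \eqref{eq:rec} gives $t_v(u)=\lambda^{-n}c_3(vu)/c_3(v)$. Therefore
\begin{equation}\label{eq:exact}
 D(v\omega)=D(v)+c_3(v)Y_v(\omega),\qquad Y_v(u\omega)=Y_v(u)+\lambda^nt_v(u)Y_{vu}(\omega).
\end{equation}
We also put $s_v(u)=2^nc_4(vu)/c_4(v)$.

\begin{lem}\label{lem:lin}
There is an absolute constant $A$ such that $1\le t_v(u)\le A$ and $1\le s_v(u)\le A$ for all regular $v$ and all words $u$. Moreover, if $|u|=n$, then
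\begin{align}
 Y_v(u\omega)&=Y_v(u)+\lambda^nt_v(u)B(\omega)+O(2^{-n}),\label{eq:Y}\\
 t_v(u\omega)&=t_v(u)+\tau(v)\Bigl((3/4)^ns_v(u)B_{3/4}(\omega)+O\bigl((3/5)^n\bigr)\Bigr).\label{eq:t}
\end{align}
\end{lem}
\begin{proof}
Let $k\in\{3,4\}$, and let $w$ be regular. We have
\[
 c_k(wb)=\frac2k\Bigl(c_k(w)+b\sum_{m>k}c_m(w)\Bigr),\qquad\sum_{m>k}c_m(w)\le M_{k+1}(w).
\]
By Lemma \ref{lem:shape} (1), for any word $u'$ of length $j$,
\[
 0\le(k/2)^jc_k(wu')-c_k(w)\le M_{k+1}(w)\sum_{i\ge0}\Bigl(\frac k{k+1}\Bigr)^i.
\]
Taking $w=v$ and using Lemma \ref{lem:shape} (2), we get the first assertion. The same inequalities give
\[
 \sum_{m\ge k}c_m(wu')=(2/k)^j\bigl(c_k(w)+O(M_{k+1}(w))\bigr).
\]
Insert this, with $w=vu$, into the terms of $Y_v(u\omega)$ and $t_v(u\omega)$ of index greater than $n$. Since $M_4(vu)\ll2^{-n}c_3(v)$ and $M_5(vu)\ll(2/5)^nc_4(v)$, we obtain \eqref{eq:Y} and \eqref{eq:t}.
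\end{proof}

\section{Non-concentration of the derivative and the dilation factor}
In this section, we bound the probability that $Y_v$, or the pair $(Y_v,t_v)$, lies in a small set. We use the following theorem of Shmerkin.

\begin{thm}[{\cite[Theorem 6.2 and Lemma 1.7]{Shm2}}]\label{thm:Shm}
Let $0<\theta<1$, and let $\mathcal A\subset\R$ be a finite set with $\theta\cdot\#\mathcal A>1$. Suppose that, for some $c>0$ and all $n\ge1$, the $(\#\mathcal A)^n$ sums $\sum_{i<n}d_i\theta^i$ with $d_i\in\mathcal A$ are at mutual distance at least $c^n$. Let $\eta$ be the law of $\sum_{i\ge0}d_i\theta^i$, where the $d_i$ are independent and uniform on $\mathcal A$. Then, for every $\eps\in(0,1)$, there is $C$ such that $\eta(I)\le C|I|^{1-\eps}$ for all intervals $I$.
\end{thm}

From now on, $\eps$ denotes a small positive number. Let $\nu$ be the law of $B$. Then $\nu=\eta_0*\eta_1$, where $\eta_0$ and $\eta_1$ are the laws of
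\[
 \sum_{i\ge0}\omega_{3i+1}\lambda^{3i}\qquad\text{and}\qquad\sum_{i\ge0}(\omega_{3i+2}\lambda+\omega_{3i+3}\lambda^2)\lambda^{3i}.
\]
A nonzero polynomial of degree less than $3n$ with coefficients in $\{0,\pm1\}$ does not vanish at $2/3$, so its absolute value there is at least $27^{-n}$. Since $4\lambda^3>1$, Theorem \ref{thm:Shm} applies to $\eta_1$. Thus
\begin{equation}\label{eq:frost}
 \eta_1(I)\ll_\eps|I|^{1-\eps},\qquad\nu(I)\ll_\eps|I|^{1-\eps}.
\end{equation}
Our first lemma transfers this to $Y_v$. A count of the same kind appears in \cite{LZ}.

\begin{lem}\label{lem:frost}
For every regular $v$ and every interval $I$, we have $\PP(Y_v\in I)\ll_\eps|I|^{1-\eps}$.
\end{lem}
\begin{proof}
Each word $u'$ of length $L$ with $|B(u')-x|\le5\lambda^L$ contributes $2^{-L}$ to the $\nu$-measure of $[x-5\lambda^L,x+8\lambda^L]$. By \eqref{eq:frost} with $\eps/2$, we can fix $L=L(\eps)$ so that, for every $x$, there are at most $Q=2^L\lambda^{(1-\eps)L}$ such words.

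Let $|I|\le\lambda^n$ and $x\in I$. Call a word $u$ admissible if $Y_v(u\omega)\in I$ for some $\omega$. Suppose that $uu'$ is admissible, where $|u|=j\le n-L$ and $|u'|=L$. By \eqref{eq:Y},
\[
 \Bigl|B(u')-\frac{x-Y_v(u)}{\lambda^jt_v(u)}\Bigr|\le3\lambda^L+\lambda^{n-j}+O\bigl((3/4)^j\bigr).
\]
The right-hand side is at most $5\lambda^L$ when $j\ge j_0(\eps)$. For such $j$, the word $u$ has at most $Q$ admissible extensions by $L$ letters. Hence there are at most $2^{j_0+L}Q^{n/L}$ admissible words of length $n$, and $\PP(Y_v\in I)\le2^{j_0+L}\lambda^{(1-\eps)n}$.
\end{proof}

The next lemma is proved with a test sequence having one change of sign, as in Solomyak's transversality argument \cite{Sol}.

\begin{lem}\label{lem:two}
Let $\Delta_0=1$ and $\Delta_1,\Delta_2,\ldots\in\{0,\pm1\}$. If $|\sum_{i\ge0}\Delta_i\theta^i|\le1/32$ for both $\theta=2/3$ and $\theta=3/4$, then $\Delta_1=-1$ and $\Delta_2\ne1$.
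\end{lem}
\begin{proof}
Put $e_i=5(2/3)^i-3(3/4)^i$, so that $|\sum_i\Delta_ie_i|\le1/4$. We have $e_0=2$, $e_1=13/12$, and $e_2=77/144$. Since $e_i>0$ exactly for $i\le4$,
\[
 \sum_{i\ge3}|e_i|=e_3+e_4+12(3/4)^5-15(2/3)^5=1.126\ldots<\frac65.
\]
If $\Delta_1\ge0$, then $\sum_i\Delta_ie_i>e_0-e_2-6/5=191/720$. If $\Delta_1=-1$ and $\Delta_2=1$, then $\sum_i\Delta_ie_i>e_0-e_1+e_2-6/5=181/720$. Both numbers exceed $1/4$.
\end{proof}

On average, prescribing $Y_v$ to precision $\lambda^n$ leaves about $(4/3)^n$ prefixes of length $n$. We now show that prescribing $t_v$ as well leaves exponentially fewer.

\begin{lem}\label{lem:tree}
Let $v$ be regular, $x,y\in\R$, $n\ge0$, and $C\ge1$. The strings $\omega$ satisfying
\[
 |Y_v(\omega)-x|\le C\lambda^n,\qquad|t_v(\omega)-y|\le C\tau(v)(3/4)^n
\]
have $O_C(1.33^n)$ different prefixes of length $n$.
\end{lem}
\begin{proof}
Let $u\omega$ and $u\omega'$ be two such strings with $|u|=j$, $\omega_1=1$, and $\omega'_1=0$. By Lemma \ref{lem:lin},
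\begin{align*}
 |B(\omega)-B(\omega')|&\le2C\lambda^{n-j}+O\bigl((3/4)^j\bigr),\\
 |B_{3/4}(\omega)-B_{3/4}(\omega')|&\le2C(3/4)^{n-j}+O\bigl((4/5)^j\bigr).
\end{align*}
Choose $j_0=j_0(C)\ge3$ so that both bounds are at most $1/32$ for $j_0\le j\le n-j_0$. For these $j$, Lemma \ref{lem:two} shows that $\omega$ begins with $10$, that $\omega'$ begins with $01$, and that $(\omega_3,\omega'_3)\ne(1,0)$.

Consider the tree of prefixes of the strings in question. Suppose that a vertex $u$ of length $j\in[j_0,n-j_0]$ has two children. Then its only grandchildren are $u10$ and $u01$. Since $u101$ and $u010$ cannot both be vertices, one of these grandchildren has only one child.

Let $N_j$ be the largest number of descendants of length $n$ of a vertex of length $j$. We have shown that
\[
 N_j\le\max(N_{j+1},\,N_{j+2}+N_{j+3})\qquad(j_0\le j\le n-j_0).
\]
Also $N_j\le2^{j_0}$ for $n-j_0<j\le n$. Since $1.33+1<1.33^3$, downward induction gives $N_j\le2^{j_0}1.33^{n-j}$ for $j_0\le j\le n$. There are at most $2^{j_0}$ vertices of length $j_0$, so the lemma follows.
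\end{proof}

Define $\kappa\in(0,1)$ by $(3/4)^\kappa=1.33\cdot3/4=399/400$.

\begin{lem}\label{lem:joint}
Let $v$ be regular, $x\in\R$, and $C\ge1$. Let $u$ be a uniformly random word of length $N$, and let $E$ be an interval with $|E|\ge(3/4)^N$. Then
\begin{align*}
 \PP\bigl(|Y_v(u)-x|\le C\lambda^N\bigr)&\ll_{C,\eps}\lambda^{(1-\eps)N},\\
 \PP\bigl(|Y_v(u)-x|\le C\lambda^N,\ t_v(u)\in E\bigr)&\ll_{C,\eps}\lambda^{(1-\eps)N}\bigl(|E|/\tau(v)\bigr)^\kappa.
\end{align*}
\end{lem}
\begin{proof}
Since $Y_v(u\omega)=Y_v(u)+O(\lambda^N)$, the first estimate follows from Lemma \ref{lem:frost}.

For the second, we may therefore assume that $|E|<\tau(v)$. Let $n$ be the largest integer with $\tau(v)(3/4)^n\ge|E|$. Then $0\le n\le N$. Fix $y\in E$. If $u$ satisfies both conditions, then Lemma \ref{lem:lin} gives, for every $\omega$,
\[
 |Y_v(u\omega)-x|\ll_C\lambda^N,\qquad|t_v(u\omega)-y|\ll\tau(v)(3/4)^n.
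\]
By Lemma \ref{lem:tree}, there are $O_C(1.33^n)$ possibilities for the prefix $u_0$ of $u$ of length $n$. For each of them, by \eqref{eq:exact}, the first inequality confines $Y_{vu_0}$ to an interval of length $O_C(\lambda^{N-n})$. By Lemma \ref{lem:frost}, the probability in question is
\[
 \ll_{C,\eps}1.33^n\,2^{-n}\lambda^{(1-\eps)(N-n)}\le\lambda^{(1-\eps)N}(3/4)^{\kappa n}.
\]
Since $(3/4)^{n+1}<|E|/\tau(v)$, this completes the proof.
\end{proof}

\section{Decay of the Fourier transform}
In this section, we show that the law of $Y_v$ has a density in a Sobolev space of positive order.
Put $\varphi_\delta=(2\delta)^{-1}\mathbf 1_{[-\delta,\delta]}$. By \eqref{eq:frost}, we have $\|\eta_1*\varphi_\delta\|_2^2\le\|\eta_1*\varphi_\delta\|_\infty\ll_\eps\delta^{-\eps}$. Taking $\delta=1/(4X)$ and applying Plancherel's theorem, we get
\begin{equation}\label{eq:energy}
 \int_{-X}^X|\widehat{\eta_1}(\xi)|^2\,d\xi\ll_\eps X^\eps\qquad(X\ge1).
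\end{equation}
For the other factor $\eta_0$, we need a standard consequence of the Erd\H{o}s--Kahane argument (see \cite{Kau,PSS}), whose short proof we include.

\begin{lem}\label{lem:EK}
For every $\eps>0$, there is $b>0$ with the following property. For each $X\ge1$, there is a set $\mathcal K$ of $O_\eps(X^\eps)$ integers such that $|\widehat{\eta_0}(\xi)|\le X^{-b}$ whenever $|\xi|\le X$ and $\operatorname{dist}(\xi,\mathcal K)>1/2$.
\end{lem}
\begin{proof}
Put $\theta=27/8$, so that $|\widehat{\eta_0}(\xi)|=\prod_{i\ge0}|\cos(\pi\xi\theta^{-i})|$. Let $n$ be the least integer with $\theta^n\ge X$. For $|\xi|\le X$ and $0\le i\le n$, write $\xi\theta^{-i}=K_i+\delta_i$ with $K_i\in\mathbb Z$ and $|\delta_i|\le1/2$. Then $|K_n|\le1$ and
\[
 |K_{i-1}-\theta K_i|\le\theta|\delta_i|+|\delta_{i-1}|.
\]
Given $K_i$, there are thus at most five choices for $K_{i-1}$, and at most one if $|\delta_i|$ and $|\delta_{i-1}|$ are both less than $1/9$.

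Let $\mathcal K$ consist of the integers $K_0$ arising from those $\xi$ for which at most $\beta n$ indices $i$ satisfy $|\delta_i|\ge1/9$. If $\beta=\beta(\eps)>0$ is small enough, then
\[
 \#\mathcal K\le3\cdot25^{\beta n}\sum_{j\le\beta n}\binom{n+1}j\ll_\eps X^\eps.
\]
For all other $\xi$, we have $|\widehat{\eta_0}(\xi)|\le\cos(\pi/9)^{\beta n}$, which gives the claim.
\end{proof}

Let $h=\mathbf 1_{[0,1]}-\mathbf 1_{[-1,0]}$ and
\[
 \chi(\xi)=|\widehat h(\xi)|^2=\frac{4\sin^4\pi\xi}{(\pi\xi)^2}.
\]
Then $\chi(\xi)\ll\min(\xi^2,\xi^{-2})$, and $\chi(\xi)\gg1$ for $1/4\le|\xi|\le1/2$. For $T\ge1$ and $t,t'\in[1,A]$, put
\[
 G_T(t,t')=\int_\R\chi(\xi/T)\,|\widehat\nu(t\xi)\,\widehat\nu(t'\xi)|\,d\xi.
\]

\begin{lem}\label{lem:orth}
We have $G_T(t,t')\ll_\eps T^\eps$. Moreover, there is an absolute constant $b_0>0$ such that, for each $T$ and $t$, the bound $G_T(t,t')\ll T^{-b_0}$ holds for all $t'$ outside a union of $O(T^{\kappa/4})$ intervals of length $T^{-1/2}$.
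\end{lem}
\begin{proof}
Since $|\widehat\nu|\le1$, the ranges $|\xi|\le T^{1/2}$ and $|\xi|\ge T^3$ contribute $O(T^{-1/2})$. For the remaining range, \eqref{eq:energy} and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:mid}
 \int_{|\xi|\le T^3}|\widehat{\eta_1}(t\xi)\,\widehat{\eta_1}(t'\xi)|\,d\xi\ll_\eps T^\eps.
\end{equation}
This proves the first assertion.

Apply Lemma \ref{lem:EK} with $X=AT^3$ and $\eps=\kappa/24$. We get $b>0$ and a set $\mathcal K$ of $O(T^{\kappa/8})$ integers. Suppose that, for some $|\xi|\ge T^{1/2}$, there are $K,K'\in\mathcal K$ with $|t\xi-K|\le1/2$ and $|t'\xi-K'|\le1/2$. Then $|K|\ge T^{1/2}/2$ and $|t'K-tK'|\le A$, so
\[
 |t'-tK'/K|\le2AT^{-1/2}.
\]
Such $t'$ are covered by $O(T^{\kappa/4})$ intervals of length $T^{-1/2}$. For any other $t'$, we have $|\widehat{\eta_0}(t\xi)\,\widehat{\eta_0}(t'\xi)|\le T^{-3b}$ throughout $T^{1/2}\le|\xi|\le T^3$. By \eqref{eq:mid}, the second assertion holds with $b_0=\min(b,1/2)$.
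\end{proof}

\begin{thm}\label{thm:sob}
There is an absolute constant $\gamma\in(0,1/4]$ such that, for every regular $v$, the law of $Y_v$ has a density $g_v$ satisfying
\[
 \int_\R(1+|\xi|)^{2\gamma}|\widehat{g_v}(\xi)|^2\,d\xi\ll\tau(v)^{-1}.
\]
\end{thm}
\begin{proof}
Let $\mu$ be the law of $Y_v$. By summation over $R=2^j$, it suffices to find an absolute constant $\gamma_0>0$ such that, for all $R$ larger than an absolute constant,
\begin{equation}\label{eq:block}
 \int_{R/4\le|\xi|\le R/2}|\widehat\mu(\xi)|^2\,d\xi\ll\tau(v)^{-1}R^{-\gamma_0}.
\end{equation}
Let $N$ be the largest integer with $\lambda^{-N}\le R^{19/20}$, and put $T=\lambda^NR$. Then $T\asymp R^{1/20}$ and $T^{-1/2}\ge(3/4)^N$. Since $19/(20\alpha)>8/5$, we also have $2^{-N}\ll R^{-8/5}$.

For $|u|=N$, let $\sigma_u$ be the law of $Y_v(u)+\lambda^Nt_v(u)B(\omega)$, and put $\sigma=2^{-N}\sum_u\sigma_u$. By \eqref{eq:Y},
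\[
 |\widehat\mu(\xi)-\widehat\sigma(\xi)|\ll|\xi|\,2^{-N}\ll R^{-3/5}\qquad(|\xi|\le R).
\]
Hence the left-hand side of \eqref{eq:block} is $O(R^{-1/5}+S)$, where
\[
 S=\int_\R\chi(\xi/R)|\widehat\sigma(\xi)|^2\,d\xi=4^{-N}\sum_{u,u'}\int_\R\chi(\xi/R)\,\widehat{\sigma_u}(\xi)\,\overline{\widehat{\sigma_{u'}}(\xi)}\,d\xi.
\]
The last integral is the inner product of $\sigma_u*h_R$ and $\sigma_{u'}*h_R$, where $h_R(x)=Rh(Rx)$. Since $1/R\le\lambda^N$, the supports of these functions are disjoint unless
\begin{equation}\label{eq:near}
 |Y_v(u)-Y_v(u')|\le(3A+2)\lambda^N.
\end{equation}
By a change of variable, the same integral has absolute value at most $\lambda^{-N}G_T(t_v(u),t_v(u'))$.

Fix $u$, and let $u'$ be uniformly random. By Lemma \ref{lem:joint}, the event \eqref{eq:near} has probability $O_\eps(\lambda^{(1-\eps)N})$. Consider the exceptional intervals of Lemma \ref{lem:orth} for $t=t_v(u)$. By Lemma \ref{lem:joint} again, the probability that \eqref{eq:near} holds and $t_v(u')$ lies in one of them is
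\[
 \ll_\eps\lambda^{(1-\eps)N}\,T^{\kappa/4}\bigl(T^{-1/2}/\tau(v)\bigr)^\kappa.
\]
Using the two bounds of Lemma \ref{lem:orth}, we conclude that
\[
 S\ll_\eps\lambda^{-\eps N}\bigl(T^{-b_0}+\tau(v)^{-\kappa}T^{\eps-\kappa/4}\bigr).
\]
Since $\lambda^{-N}\le R$ and $T\asymp R^{1/20}$, a sufficiently small absolute choice of $\eps$ gives \eqref{eq:block}.
\end{proof}

\section{Integrability of the occupation density}\label{sec:upper}
In this section, we prove Theorem \ref{main1} and Corollary \ref{main3}.

\begin{lem}\label{lem:Lq}
For regular $v$ and $1\le q<\infty$, we have $\|g_v\|_q\ll_{q,\eps}\tau(v)^{-\eps}$.
\end{lem}
\begin{proof}
Since $\|g_v\|_1=1$, we may assume that $q\ge2$ and $\eps\le1/q$. Put $F_j=g_v*\varphi_{2^{-j}}$ for $j\ge0$. Then $\|F_j\|_1=1$, and Lemma \ref{lem:frost} gives $\|F_j\|_\infty\ll_\eps2^{\gamma\eps j}$. Since $|\widehat{\varphi_\delta}(\xi)-1|\ll(\delta|\xi|)^\gamma$, Theorem \ref{thm:sob} gives
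\[
 \|F_j-g_v\|_2\ll\tau(v)^{-1/2}2^{-\gamma j}.
\]
Interpolating the $L^\infty$ bound with the $L^1$ bound and with the $L^2$ bound, we obtain
\[
 \|F_{j+1}-F_j\|_q\ll_\eps2^{\gamma\eps j}\min\bigl(1,\tau(v)^{-1/2}2^{-\gamma j}\bigr)^{2/q}\le\tau(v)^{-\eps}2^{-\gamma\eps j}.
\]
Summing over $j$ and using $\|F_0\|_q\le1$ proves the lemma.
\end{proof}

For a word $w$, let $I_w$ be the half-open dyadic interval of length $2^{-|w|}$ consisting of the numbers whose binary expansion (with infinitely many zeros) begins with $w$.

\begin{proof}[Proof of Theorem \ref{main1} (1) and (3)]
If $v$ is regular, then \eqref{eq:exact} shows that the occupation density on $I_v$ exists and equals
\begin{equation}\label{eq:fv}
 f_{I_v}(y)=\frac{2^{-|v|}}{c_3(v)}\,g_v\Bigl(\frac{y-D(v)}{c_3(v)}\Bigr).
\end{equation}
Put $p=1-\alpha(1-1/q)-\eps$. We may assume that $\eps<1-\alpha$, so that $p>0$. By Lemmas \ref{lem:shape} (3) and \ref{lem:Lq},
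\[
 \|f_{I_v}\|_q=2^{-|v|}c_3(v)^{-1+1/q}\|g_v\|_q\ll_{q,\eps}2^{-p|v|}.
\]

Let $w$ be any word. The interval $I_w$ is the disjoint union of the $I_v$, where $v$ runs over the minimal regular words beginning with $w$. At most $(k+1)^4$ of these have length $|w|+k$. Hence $f_{I_w}=\sum_vf_{I_v}$ exists, and
\[
 \|f_{I_w}\|_q\ll_{q,\eps}\sum_{k\ge0}(k+1)^4\,2^{-p(|w|+k)}\ll_{q,\eps}|I_w|^p.
\]
An interval $J$ of positive length is covered by at most two dyadic intervals of length less than $2|J|$. The image of Lebesgue measure on $J$ is dominated by the sum of the images for these intervals. This proves the existence of $f_J$ and the estimate in (3). The case $J=[0,1)$ is (1).

For optimality, fix a regular $v$ and let $J=I_{vu}$ with $|u|\to\infty$. By \eqref{eq:Y}, the function $f_J$ is supported in an interval of length $O_v(|J|^\alpha)$. H\"older's inequality gives $|J|=\|f_J\|_1\ll_v|J|^{\alpha(1-1/q)}\|f_J\|_q$.
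\end{proof}

\begin{proof}[Proof of Theorem \ref{main1} (2)]
Let $v$ be regular and $|v|=k$. By \eqref{eq:fv}, Theorem \ref{thm:sob}, and Lemma \ref{lem:shape} (3),
\[
 \int_\R(1+|\xi|)^{2\gamma}|\widehat{f_{I_v}}(\xi)|^2\,d\xi\ll4^{-k}\Bigl(\frac32\Bigr)^{(1+2\gamma)k}\Bigl(\frac43\Bigr)^k\le\Bigl(\frac{\sqrt6}4\Bigr)^k.
\]
Now $f$ is the sum of the $f_{I_v}$ over the minimal regular words, of which at most $(k+1)^4$ have length $k$. The claim follows from the triangle inequality.
\end{proof}

\begin{proof}[Proof of Corollary \ref{main3}]
Let $J=[z-\delta,z+\delta]\cap[0,1)$. By the Cauchy--Schwarz inequality and Theorem \ref{main1} (3),
\[
 |\{x\in J\mid|D(x)-D(z)|\le\delta^\beta\}|\le\|f_J\|_2\,(2\delta^\beta)^{1/2}\ll_\eps\delta^{1+(\beta-\alpha)/2-\eps}.
\]
For small $\eps$ this is $o(\delta)$, which proves the first assertion. Taking any $\beta<1$ excludes a finite approximate derivative.

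Suppose that $Z^\star$ agrees with a function $g$ of class $C^{1,\beta}$ on a set $E$ of positive measure. Then $D=g'$ almost everywhere on $E$. At almost every point of $E$, this contradicts the first assertion for any exponent in $(\alpha,\beta)$.
\end{proof}

\section{Lower bound for the occupation density}\label{sec:lower}
In this section, we prove Theorem \ref{main2}. We quote two results from the preprint of Li and Zhao, rescaled to our normalization. They are used only here.

\begin{thm}[{\cite[Theorem 1.1 and Lemma 2.1]{LZ}}]\label{thm:LZ}
The following hold.
\begin{enumerate}
\item For every $y>1/2$, the set $D^{-1}(y)$ has Hausdorff dimension $1-\alpha$. In particular, it contains a non-dyadic point.
\item For every small $\eps>0$, there is $L\ge1$ such that, for each $x\in[1/5,14/5]$, at least $2^L\lambda^{(1+\eps)L}$ words $u'$ of length $L$ satisfy
\[
 \lambda^{-L}(x-B(u'))\in[3/10,27/10].
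\]
\end{enumerate}
\end{thm}

\begin{lem}\label{lem:low}
For every compact $K\subset(1/2,\infty)$ and every $\eps>0$, there is $c>0$ such that $f*\varphi_\delta(y)\ge c\delta^\eps$ for all $y\in K$ and $0<\delta\le1$.
\end{lem}
\begin{proof}
By compactness, it suffices to treat a neighbourhood of a given $y_0>1/2$. Take $L$ as in Theorem \ref{thm:LZ} (2). Put $W=[1/5,14/5]$ and $P_w(y)=(y-D(w))/c_3(w)$. For regular $w$ and $|u'|=L$, \eqref{eq:exact} gives
\begin{equation}\label{eq:P}
 P_{wu'}(y)=\frac{P_w(y)-Y_w(u')}{\lambda^Lt_w(u')}.
\end{equation}

Choose a non-dyadic $z$ with $D(z)=y_0$, and a regular prefix $v$ of its expansion. If $w=vu$ with $|u|\ge n$, then \eqref{eq:exact} and Lemma \ref{lem:lin} give
\begin{equation}\label{eq:deep}
 Y_w(\omega)=B(\omega)+O\bigl((3/4)^n\bigr),\qquad t_w(u')=\frac{t_v(uu')}{t_v(u)}=1+O\bigl((3/4)^n\bigr).
\end{equation}
Fix $n$ large in terms of $L$. By \eqref{eq:P}, \eqref{eq:deep}, and Theorem \ref{thm:LZ} (2), if such a word $w$ satisfies $P_w(y)\in W$, then at least $2^L\lambda^{(1+\eps)L}$ words $u'$ of length $L$ satisfy $P_{wu'}(y)\in W$.

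The block $01$ occurs infinitely often in the expansion of $z$. So we can write the expansion as $w_0\omega$, where $w_0=vu$ with $|u|\ge n$, and $\omega$ begins with $01$. Then $2/3\le B(\omega)\le2$. By \eqref{eq:deep}, the number $P_{w_0}(y_0)=Y_{w_0}(\omega)$ lies in the interior of $W$. Thus $U=P_{w_0}^{-1}(W)$ is a neighbourhood of $y_0$.

Let $y\in U$ and $i\ge0$. By induction, at least $2^{iL}\lambda^{(1+\eps)iL}$ extensions $w$ of $w_0$ by $iL$ letters satisfy $P_w(y)\in W$. On each of the intervals $I_w$, we have $|D-y|\ll c_3(w)\ll c_3(w_0)\lambda^{iL}$. Their total length is at least $2^{-|w_0|}\lambda^{(1+\eps)iL}$. Taking the least $i$ for which this bound on $|D-y|$ is at most $\delta$, we obtain the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
By Theorem \ref{main1} (2), we have $\|f*\varphi_\delta-f\|_2\ll\delta^\gamma$. Lemma \ref{lem:low} and Chebyshev's inequality give
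\[
 |\{y\in K\mid f(y)<c\delta^\eps/2\}|\ll_{K,\eps}\delta^{2\gamma-2\eps}\qquad(0<\delta\le1).
\]
In other words, the set of $y\in K$ with $f(y)<x$ has measure $O_{K,\eps}(x^{2\gamma/\eps-2})$ as $x\to0$. Since $\eps$ is arbitrarily small, $1/f$ belongs to $L^q(K)$ for all finite $q$. In particular, $f>0$ almost everywhere on $(1/2,\infty)$, which gives the last assertion.
\end{proof}

\end{document}
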